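\documentclass{amsproc}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\tN}{\widetilde N}
\newcommand{\tC}{\widetilde C}
\newcommand{\IH}{\mathscr H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
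\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\tc}{\mathtt c}
\newcommand{\tv}{\mathtt v}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fib}{\operatorname{Fib}}

\title[Continuous maps and blown-up cohomology]{Blown-up intersection cohomology: continuous maps and topological invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chataur, Saralegi-Aranguren and Tanr\'e proved that blown-up intersection cohomology is natural for stratified maps, and that it is a topological invariant of CS sets for Goresky--MacPherson perversities.

We prove that it is natural for every continuous map satisfying a sharp codimension inequality. The map need not respect the strata, the perversities and the ring are arbitrary, and the spaces belong to a class containing the paracompact CS sets and Quinn's manifold homotopically stratified sets. For any two such filtrations of one space, we give a necessary and sufficient condition for the blown-up sheaves to agree. Topological invariance follows, by a canonical equivalence of perverse $E_\infty$-algebras, even when the strata are only homology manifolds.

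Finally, we extend the theory to all finite-dimensional metrizable spaces, by a definition in which no filtration is chosen.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Intersection homology is defined from a stratification, yet it does not depend on it \cite{GM2,King}. In \cite{CST}, D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e study the blown-up intersection cohomology $\IH^*_{\ov p}(X;R)$, which has a cup product on cochains over any ring. Two of their theorems are our starting point. A stratified map induces a multiplicative homomorphism \cite[Theorem A]{CST}. For a GM-perversity, $\IH^*_{\ov p}$ is a topological invariant of separable paracompact CS sets without strata of codimension one \cite[Theorem G]{CST}.

The closest further results are the following. On CS sets, invariance under refinement holds for suitable general perversities, by Saralegi-Aranguren \cite{Sa} for the blown-up cohomology and by Friedman \cite{Fr2} for Deligne's sheaves. For pseudomanifolds, the blown-up sheaf is Deligne's sheaf \cite{CST4}, and Chataur and Cirici \cite{CC} give the latter a topologically invariant $E_\infty$-structure. Quinn \cite{Q2} proved the invariance of singular intersection homology for his manifold homotopically stratified sets; see also \cite{Fr1}. Goresky and MacPherson \cite{GM3} and Kiem \cite{Kiem} obtained naturality for subanalytic placid maps, and the search for the widest class of maps is Problem~4 of \cite[Chapter IX]{Bo}. Three restrictions remain.
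\begin{enumerate}
\item[(1)] The maps are stratified, or can be made so. This excludes general homeomorphisms, so that invariance is a separate theorem.
\item[(2)] Two filtrations are compared through a common coarsening and, for the blown-up cohomology, they must be locally conical.
\item[(3)] The cohomology is defined only after the choice of a filtration.
\end{enumerate}
We lift these restrictions. Our spaces are the \emph{weakly conical} ones of Definition~\ref{def:wc}. They include the paracompact CS sets and Quinn's manifold homotopically stratified sets.

\medskip
The first part is local. Its main result, Proposition~\ref{prop:support}, bounds from below the degrees in which blown-up cohomology with supports in a closed set $Z$ can be non-zero. The point is that $Z$ is \emph{arbitrary}: only its codimension in each stratum matters. We can therefore intersect the strata of two unrelated filtrations, however wild the result, and we never use the intrinsic stratification.

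\medskip
The second part contains the theorems. Let $f\colon (X,\ov p)\to(Y,\ov q)$ be continuous. For strata $S\subset X$ and $T\subset Y$ with $S\cap f^{-1}T\ne\emptyset$, let $c$ be the homological codimension of this set in $S$. Suppose that
$$\ov q(T)\le \ov p(S)+c\ \text{ if $S$ is singular},\qquad
\ov q(T)\le c-2\ \text{ if only $T$ is singular}.$$
Theorem~\ref{thm:maps} gives a canonical multiplicative homomorphism
$$f^*\colon \IH^*_{\ov q}(Y;R)\to\IH^*_{\ov p}(X;R).$$
Stratified maps are covered by taking only the bound $c\ge0$ into account.

Theorem~\ref{thm:inv} compares any two weakly conical filtrations of a space, with any two perversities. Their blown-up sheaves are equivalent, as perverse $E_\infty$-algebras, if and only if their local cohomology modules are abstractly isomorphic at each point. Corollary~\ref{cor:inv} is the resulting extension of \cite[Theorem G]{CST}: for GM-perversities, \emph{every homeomorphism between weakly conical spaces with homology manifold strata, none of codimension one, induces a canonical equivalence}.

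One would like to drop all local hypotheses. For the singular definition this is impossible, even with manifold strata. Section~\ref{sec:ex} shows that neither of our two local conditions can be omitted, and that the inequalities above are sharp. However, Theorem~\ref{thm:intr} attaches a sheaf of perverse algebras to \emph{every} finite-dimensional metrizable space, and this sheaf recovers the blown-up cohomology of each filtration allowed above.

\medskip
Several tools are borrowed. Proposition~\ref{prop:ext} is the classical uniqueness argument for Deligne's sheaf \cite{GM2,BBD}. Decompositions of filtered simplices along their first block appear in \cite{CST1}. The multiplicative use of Godement resolutions follows \cite{CC}. The colimit in Theorem~\ref{thm:intr} is suggested by the passage to the limit over algebraic stratifications in \cite{BBD}. We do not treat cap products.

\medskip
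Throughout, $R\neq0$ is a commutative ring with unit, omitted from the notation. \emph{All spaces are metrizable}, as is every paracompact CS set \cite[Proposition 1.11]{CST3}. The dimension of a space is its covering dimension. In $\ov\Z=\Z\cup\{\pm\infty\}$ we set $-\infty+\infty=-\infty$.

\part{Local structure of the blown-up complex}

\section{Some reminders. Weakly conical spaces.}

A \emph{filtered space} has closed subspaces $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_{n-1}\subsetneq X_n=X$. The points of $X^{[i]}=X_i\setminus X_{i-1}$ have \emph{weight} $i$. The components of $X^{[i]}$ are the \emph{strata} of codimension $n-i$. They are \emph{regular} if $i=n$ and \emph{singular} otherwise. A \emph{perversity} is a function from the strata to $\ov\Z$ which vanishes on the regular ones. A \emph{GM-perversity} depends only on the codimension, with $\ov p(1)=\ov p(2)=0$ and $\ov p(k)\le\ov p(k+1)\le\ov p(k)+1$.

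A singular simplex $\sigma$ is \emph{filtered} if the weights of its vertices are non-decreasing and each $\sigma(z)$ has the weight of the last vertex of the support of $z$. These simplices form a simplicial set $\Sing^F X$.

\begin{definition}\label{def:wc}
A filtered space $X$ is \emph{weakly conical} if the following hold.
\begin{enumerate}
\item[(W1)] $\Sing^FX$ is a quasi-category, i.e., its inner horns have fillers.
\item[(W2)] Each $X^{[i]}$ is locally contractible. Each $x\in X^{[i]}$ has a neighborhood $N$ in $X$ and a homotopy $r\colon N\times[0,1]\to X$ such that $r_1$ is the inclusion, $r_0(N)\subset X^{[i]}$, $r_t(x)=x$ for all $t$, and $r_t$ preserves weights for $t>0$.
\end{enumerate}
It is a \emph{WC set} if, moreover, each non-empty $X^{[i]}$ is a homology $i$-manifold. By this we mean a locally compact, locally contractible space of dimension $i$ with the local integral homology of $\R^i$. In this case $\dim X_i\le i$ and $\dim X=n$, by the sum theorem of dimension theory.
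\end{definition}

\begin{example}
A paracompact CS set is a WC set. Condition (W1) holds for every conically stratified space \cite[Theorem A.6.4]{HA}, and (W2) is given by the radial contraction in a chart.

A metric homotopically stratified set in the sense of Quinn \cite{Q1}, with a finite filtration and locally contractible strata, is weakly conical. Condition (W1) is \cite[Proposition 8.1.2.6]{NL}; see also \cite[Section 5.1]{Wa}. Condition (W2) holds because a neighborhood of $X_i$ deforms into $X_i$, relative to $X_i$, by a homotopy preserving the strata until the last moment; see \cite[Proposition 3.2]{Q1} and \cite{Hu}.
\end{example}

\begin{lemma}\label{lem:open}
Conditions {\rm(W1)} and {\rm(W2)} pass to open subsets.
\end{lemma}

\begin{proof}
For (W2), shrink $N$. For (W1), let $\sigma\colon\Delta^d\to X$ fill an inner horn $\Lambda^d_k$ lying in the open set $U$. Put $\mu(z)=\min_{i\ne k}z_i$, so that the horn is $\{\mu=0\}$. Let $\phi_t(z)$ be obtained by subtracting $t\mu(z)$ from each $z_i$, $i\ne k$, and adding $dt\mu(z)$ to $z_k$. Then $\phi_t$ fixes the horn and $\phi_1$ retracts onto it. As $k\ne d$, the map $\phi_t$ does not change the last vertex of the support when $t<1$. For $t<1$ close to $1$, the simplex $\sigma\circ\phi_t$ is a filler in $U$.
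\end{proof}

\begin{definition}
Let $Z$ be locally closed in a locally contractible space $S$. Its \emph{homological codimension} $\codim_SZ$ is the supremum of the integers $c\ge0$ such that
$$H^j(O,O\setminus Z;\cL)=0\quad\text{for } j<c,$$
for every open set $O\subset S$ in which $Z\cap O$ is closed and every local system $\cL$ of $R$-modules on $O$.
\end{definition}

\begin{lemma}\label{lem:dim}
If $S$ is a homology $d$-manifold, then $\codim_SZ\ge d-\dim Z$.
\end{lemma}

\begin{proof}
Let $O,\cL$ be as above and let $j<d-\dim Z$. For $O'\subset O$ open, duality \cite[V.9 and V.12]{Br} identifies $H_j(O',O'\setminus Z;\Z)$ with the sheaf cohomology $H_c^{d-j}(Z\cap O')$, with coefficients in the orientation sheaf. This group is zero. If $\cL$ is constant on $O'$, universal coefficients give $H^j(O',O'\setminus Z;\cL)=0$. Singular and sheaf cohomology agree here \cite[III.1]{Br}, so the local cohomology sheaves $\cH^j_Z(\cL)$ vanish in this range. The local-to-global spectral sequence concludes.
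\end{proof}

\section{Links of a weighted simplicial set.}

A \emph{weighted simplicial set} is a simplicial set $K$ whose vertices have weights in $\{0,\dots,n\}$, non-decreasing along edges. A simplex splits into blocks of constant weight, $\sigma=\sigma_0*\dots*\sigma_n$, and is \emph{regular} if $\sigma_n\neq\emptyset$. A \emph{perversity} is a $\ov\Z$-valued function on the vertices of weight $<n$, constant on every block. A simplicial map is \emph{weighted} if it preserves weights. Perversities are pulled back along such maps.

A \emph{cell} of $K$ is a regular simplex $\sigma$, possibly degenerate, together with a product $C_0\times\dots\times C_n$. Here $C_n=\sigma_n$ and, for $i<n$, the factor $C_i$ is either the cone $\tc\sigma_i$, whose apex is the last vertex, or the non-empty block $\sigma_i$. The cells, with the boundary operator of products, generate a chain complex $\tC_*(K)$. Its dual is the blown-up complex $\tN^*(K)$. A cell is \emph{forbidden} if, for some $i<n$,
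$$C_i=\sigma_i\quad\text{and}\quad\dim(C_{i+1}\times\dots\times C_n)>\ov p(\sigma_i).$$
A cochain is \emph{allowable} if it vanishes on the forbidden cells. The allowable cochains with allowable coboundary form the complex $\tN^*_{\ov p}(K)$, with cohomology $\IH^*_{\ov p}(K)$.

For $K=\Sing^FX$, this restates the definitions of \cite[Section 3]{CST}. When $\ov p\ge0$, every $0$-cochain is allowable, and the constant cocycle $1$ is called the \emph{unit}.

\begin{lemma}\label{lem:homotopy}
Two maps joined by a weighted simplicial homotopy induce the same map on $\IH^*_{\ov p}$. In particular, a weighted trivial Kan fibration induces an isomorphism.
\end{lemma}

\begin{proof}
Let $P$ be the prism operator between the two ends $i_0,i_1$ of $\sigma_j\times\Delta^1$. Extend it to cones by $P(\tc a)=\tc(Pa)$, with $P=0$ on the apex. The operator
$$\textstyle\sum_j i_0^{\otimes j}\otimes P\otimes i_1^{\otimes(n-j)}$$
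is a chain homotopy between $i_0^{\otimes(n+1)}$ and $i_1^{\otimes(n+1)}$, compatible with faces. Each of its terms is a cell of $\sigma\times\Delta^1$, since the vertices at level $0$ precede those at level $1$. Such a term has the same coned factors as the original cell, and no factor has smaller dimension. So forbidden cells go to combinations of forbidden cells. The dual homotopy therefore preserves allowable cochains and, by the homotopy formula, preserves $\tN^*_{\ov p}$.

A trivial fibration has a section and a fiberwise deformation onto this section. Both are weighted.
\end{proof}

Suppose now that all the weights of $K$ are $\ge m$, with $m<n$. Let $A$ and $K'$ be the simplicial subsets spanned by the vertices of weight $m$ and of weight $>m$. The \emph{link} $L_a$ of a simplex $a\in A$ is the pull-back to $K'$ of the slice $K_{a/}\to K$. Its simplices are the simplices $a*\tau$ of $K$ whose first block is exactly $a$. There are weighted maps $L_a\to K'$ and $L_a\to L_{d_ia}$. Put
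$$M_a=\tN^*_{\ov p}(L_a)\big/\tau_{\le\ov p(a)}\tN^*_{\ov p}(L_a).$$
Let $M(K)$ be the total complex of the first quadrant double complex $\prod_{a\in A_s}M_a^t$. The maps $L_a\to K'$, for the vertices $a$, define a cochain map $\rho\colon\tN^*_{\ov p}(K')\to M(K)$. We write $\Fib$ for the homotopy fiber.

\begin{proposition}\label{prop:dec}
There is a natural quasi-isomorphism $\tN^*_{\ov p}(K)\to\Fib(\rho)$, compatible with the maps to $\tN^*_{\ov p}(K')$.
\end{proposition}

\begin{proof}
A cell of $K$ is a cell of $K'$, or $a\times z$, or $\tc a\times z$, with $a\in A$ and $z$ a cell of $L_a$. The cells $a\times z$ span a subcomplex $B$. Let $e\colon B\to\tC_*(K')$ send $a\times z$ to the image of $z$ if $\dim a=0$, and to $0$ otherwise. The operator $s(a\times z)=(-1)^{\dim a+1}\tc a\times z$ satisfies $\partial s+s\partial=\mathrm{id}-e$ on $B$. Thus $\tC_*(K)$ is the mapping cylinder of $e$. After normalizing signs, a cochain is a triple $(\gamma,\alpha,\beta)$, given by its values on the three kinds of cells, and
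$$\delta(\gamma,\alpha,\beta)=(\delta\gamma,\;D\alpha,\;\alpha-e^*\gamma-D\beta).$$
Here $D$ is the total differential of $\prod_a\tN^*(L_a)$.

The cell $\tc a\times z$ is forbidden exactly when $z$ is. The cell $a\times z$ is forbidden exactly when $z$ is forbidden or $\dim z>\ov p(a)$. So the triple is allowable if and only if $\gamma$ and all the $\alpha_a,\beta_a$ are allowable, and each $\alpha_a$ is zero or has degree $\le\ov p(a)$. The map $e^*$ and the part of $D$ coming from the faces of $a$ are induced by weighted maps, so they preserve these conditions. It follows that the triple belongs to $\tN^*_{\ov p}(K)$ if and only if
$$\gamma\in\tN^*_{\ov p}(K'),\qquad\alpha_a\in\tau_{\le\ov p(a)}\tN^*_{\ov p}(L_a),\qquad\beta_a\in\tN^*_{\ov p}(L_a).$$
The map $(\gamma,\alpha,\beta)\mapsto(\gamma,[\beta])$ is then onto $\Fib(\rho)$. Its kernel is the homotopy fiber of the identity of $\prod_a\tau_{\le\ov p(a)}\tN^*_{\ov p}(L_a)$, which is acyclic.
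\end{proof}

\begin{lemma}\label{lem:cone}
Give the vertex $\tv$ of the cone $\tv*K$ the weight $m$. For any perversity on this cone, $\IH^j_{\ov p}(\tv*K)=0$ if $j>\ov p(\tv)$.
\end{lemma}

\begin{proof}
In a simplex of $(\tv*K)\times\Delta^1$, the vertices of weight $m$ and level $0$ form an initial segment. Replacing them by $\tv$ defines a weighted deformation retraction of $\tv*K$ onto $\tv*K'$. By Lemma~\ref{lem:homotopy}, we may suppose $K=K'$. For $\tv*K'$ we have $A=\Delta^0$, and all the links equal $K'$. Hence $M(\tv*K')\simeq M_{\tv}$, and Proposition~\ref{prop:dec} identifies $\tN^*_{\ov p}(\tv*K')$ with $\tau_{\le\ov p(\tv)}\tN^*_{\ov p}(K')$ up to quasi-isomorphism.
\end{proof}

\begin{lemma}\label{lem:local}
If $K$ is a quasi-category and $A$ is a Kan complex, then $a\mapsto H^t(M_a)$ is a local system $\cL^t$ on $A$. It vanishes on the components where $\ov p\ge t$.
\end{lemma}

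\begin{proof}
Call a map of links \emph{good} if it induces an isomorphism on $\IH^*_{\ov p}$. If $u'$ is the last vertex of $a$, then $K_{a/}\to K_{u'/}$ is a trivial fibration, since the inclusion of the last vertex is right anodyne \cite[Proposition 2.1.2.5]{HTT}. An edge $b$ of $A$ from $u$ to $u'$ is an equivalence of $K$, so $K_{b/}\to K_{u/}$ is a trivial fibration by Joyal's theorem on outer horns \cite[Proposition 1.2.4.3]{HTT}. Pulling back to $K'$ and using Lemma~\ref{lem:homotopy}, we see that $L_a\to L_{u'}$, $L_b\to L_{u'}$ and $L_b\to L_u$ are good.

Given a vertex $u\neq u'$ of $a$, take for $b$ the edge of $a$ from $u$ to $u'$. By two-out-of-three, $L_a\to L_b$ is good, hence so is $L_a\to L_u$. By two-out-of-three again, all the face maps are good.
\end{proof}

\section{The blown-up sheaf. Stalks and supports.}

Let $\bN_{\ov p}$ be the complex of sheaves associated with $U\mapsto\tN^*_{\ov p}(U)$. The next statement is in \cite[Section 2]{CST4}. We recall the argument, which does not depend on the ring.

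\begin{proposition}\label{prop:soft}
Let $X$ be a filtered space. The sheaves $\bN^k_{\ov p}$ are soft, and $\tN^*_{\ov p}(U)\to\Gamma(U;\bN_{\ov p})$ is a quasi-isomorphism for each open set $U$. Hence $\IH^*_{\ov p}(U)=\HH^*(U;\bN_{\ov p})$.
\end{proposition}

\begin{proof}
For each open cover $\mathcal U$ of $U$, the restriction of $\ov p$-intersection cochains to the $\mathcal U$-small simplices is a surjective quasi-isomorphism \cite[Theorem B]{CST}. So compatible families of cochains can be glued. Moreover, the locally zero cochains form a directed union of acyclic complexes. As $U$ is paracompact, $\Gamma(U;\bN_{\ov p})$ is the quotient of $\tN^*_{\ov p}(U)$ by this union \cite[I.6.2]{Br}.

Any function $X\to R$ defines an element of $\tN^0_{\ov0}(X)$ \cite[Lemma 10.2]{CST}. By the cup product, $\bN^k_{\ov p}$ is a module over the soft sheaf of all $R$-valued functions. It is therefore soft \cite[II.9.16]{Br}.
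\end{proof}

In the rest of this section, $X$ is weakly conical. On the regular part, $\bN_{\ov p}$ is the sheaf of singular cochains, so the unit $R\to\bN_{\ov p}$ is a quasi-isomorphism there.

\begin{proposition}\label{prop:stalk}
If $x$ lies in the singular stratum $S$, then $\cH^j(\bN_{\ov p})_x=0$ for $j>\ov p(S)$.
\end{proposition}

\begin{proof}
Let $m$ be the weight of $x$, and let $U$ be an open neighborhood of $x$ disjoint from $X_{m-1}$. Choose a neighborhood $O$ of $x$ in $S$ which contracts to $x$ within $S\cap U$. By (W2), there is an open neighborhood $V$ of $x$ with $r(V\times[0,1])\subset U$ and $r_0(V)\subset O$. Put $K=\Sing^FV$ and $E=\Sing^FU$, and let $\iota\colon K\to E$ be the inclusion.

Since $m$ is the lowest weight in $U$, the homotopy $r$ defines a simplicial map $K\times\Delta^1\to E$ from $r_0$ to $\iota$. The contraction of $O$ defines another one, from the constant map $x$ to $r_0$. By Lemma~\ref{lem:open}, $E$ is a quasi-category, hence so is the mapping complex $E^K$ \cite[Proposition 1.2.7.3]{HTT}. Composing the two edges in $E^K$ gives $h\colon K\times\Delta^1\to E$, from the constant map $x$ to $\iota$.

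For $\sigma\in K_k$, the map $h$ gives a continuous map $\Delta^k\times[0,1]\to U$, equal to $x$ at $t=0$ and to $\sigma$ at $t=1$. At a point $(z,t)$ with $t>0$, it has the weight of $\sigma(z)$. Indeed, the last vertex supporting $(z,t)$ in the standard triangulation of the prism is $(i,1)$, where $i$ is the last vertex supporting $z$. Collapsing $\Delta^k\times\{0\}$ thus gives a filtered simplex $x*\sigma$, naturally in $\sigma$.

So $\iota$ factors through the cone $\tv*K$, with $\tv\mapsto x$. By Lemma~\ref{lem:cone}, the restriction $\IH^j_{\ov p}(U)\to\IH^j_{\ov p}(V)$ is zero for $j>\ov p(S)$.
\end{proof}

Put $\ov p^+(S)=\ov p(S)+2$ if $S$ is singular, and $\ov p^+(S)=0$ if $S$ is regular.

\begin{proposition}\label{prop:support}
Let $Z$ be any closed subset of an open set $U\subset X$. If
$$j<\ov p^+(S)+\codim_S(Z\cap S)$$
for every stratum $S$ meeting $Z$, then $\HH^j_Z(U;\bN_{\ov p})=0$.
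\end{proposition}

\begin{proof}
The exact sequences
$$\HH^j_{Z\cap X_{m-1}}(U;\bN_{\ov p})\to\HH^j_{Z\cap X_m}(U;\bN_{\ov p})\to\HH^j_{Z\cap X^{[m]}}(U\setminus X_{m-1};\bN_{\ov p})$$
reduce us to the case $U\cap X_{m-1}=\emptyset$ and $Z\subset X^{[m]}$. For $m=n$, the claim is the definition of the codimension.

Let $m<n$, $K=\Sing^FU$ and $K^Z=\Sing^F(U\setminus Z)$. A filtered simplex meets $X^{[m]}$ only along its first block. So $K$ and $K^Z$ have the same part $K'$, and a simplex of $(U\cap X^{[m]})\setminus Z$ has the same link in both. Propositions~\ref{prop:dec} and~\ref{prop:soft} give
$$\HH^j_Z(U;\bN_{\ov p})\cong H^{j-1}\big(\ker(M(K)\to M(K^Z))\big).$$
By Lemmas~\ref{lem:open} and~\ref{lem:local}, the spectral sequence of this double complex reads
$$E_2^{s,t}=\prod_{S\subset X^{[m]}}H^s\big(S\cap U,(S\cap U)\setminus Z;\cL^t\big)\Longrightarrow\HH^{s+t+1}_Z(U;\bN_{\ov p}).$$
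The factor indexed by $S$ vanishes unless $S$ meets $Z$, $s\ge\codim_S(Z\cap S)$ and $t\ge\ov p(S)+1$.
\end{proof}

\section{Extension of morphisms. Products.}

\begin{definition}
A \emph{ladder} on a space $X$ consists of open sets $O_0\subset\dots\subset O_s=X$ and a function $\pi\colon X\setminus O_0\to\ov\Z$, locally constant on each $Z_k=O_k\setminus O_{k-1}$. We call $O_0$ its \emph{base}. A complex $\bA\in D^+(X)$ is
\begin{itemize}
\item \emph{below} $\pi$ if $\cH^j(\bA)_x=0$ for $x\notin O_0$ and $j>\pi(x)$;
\item \emph{above} $\pi$ if $\cH^j_{Z_k}(\bA|_{O_k})_x=0$ for $x\in Z_k$ and $j\le\pi(x)+1$.
\end{itemize}
\end{definition}

A weakly conical space with a perversity has a \emph{standard ladder}, $O_k=X\setminus X_{n-k-1}$ and $\pi=\ov p$. By Propositions~\ref{prop:stalk} and~\ref{prop:support}, $\bN_{\ov p}$ is both below and above it. These are Deligne's axioms, so \cite[Theorem A]{CST4} holds for weakly conical spaces.

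\begin{proposition}\label{prop:ext}
If $\bA$ is below $\pi$ and $\bB$ is above $\pi$, then every morphism $\bA|_{O_0}\to\bB|_{O_0}$ extends uniquely to a morphism $\bA\to\bB$ of $D^+(X)$. If both complexes are below and above $\pi$, the extension of an isomorphism is an isomorphism.
\end{proposition}

\begin{proof}
By induction, suppose $s=1$, and let $i$ be the inclusion of $Z_1$. There is an exact sequence
$$\Hom(i^{-1}\bA,i^!\bB)\to\Hom(\bA,\bB)\to\Hom(\bA|_{O_0},\bB|_{O_0})\to\Hom(i^{-1}\bA,i^!\bB[1]).$$
On the open and closed subset of $Z_1$ where $\pi=a$, the complex $i^{-1}\bA$ has cohomology in degrees $\le a$, and $i^!\bB$ in degrees $\ge a+2$. If $a=\pm\infty$, one of them is zero. So the outer terms vanish. For the last claim, extend the inverse and use uniqueness.
\end{proof}

Let $\cE$ be the Barratt--Eccles operad. It is an $E_\infty$-operad in cohomological degrees $\le0$, and it acts naturally on the normalized cochains $N^*(\Delta^k)$, extending the cup product. Its diagonal makes a tensor product of $\cE$-algebras an $\cE$-algebra \cite{BF}.

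Let $\Lambda$ be a set of perversities, or of pairs of perversities. A \emph{perverse algebra} is a family $(A_\lambda)_{\lambda\in\Lambda}$ of non-negatively graded complexes with operations
$$\cE(r)\otimes A_{\lambda_1}\otimes\dots\otimes A_{\lambda_r}\to A_\lambda,\qquad r\ge1,\quad\lambda_1+\dots+\lambda_r\le\lambda,$$
subject to the usual identities. The complexes $\tN^*_{\ov p}(X)$ and the sheaves $\bN_{\ov p}$ are examples; compare \cite{CST2,Ra}. Indeed, $\tN^*(X)$ is a limit of tensor products of algebras $N^*(\Delta^k)$, and the operations act factor by factor without raising degrees.

Stalks, limits, direct and inverse images preserve perverse algebras. So do the following three constructions.
\begin{itemize}
\item The flabby resolution $\bA\to G\bA=\int_{[k]}N^*(\Delta^k)\otimes G^k\bA$, where $G^\bullet$ is the cosimplicial Godement resolution.
\item Homotopy pull-backs, formed with the path object $N^*(\Delta^1)\otimes\bA$.
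\item The truncation $\tau^Z_{\le\pi}\bA$ along a closed set $Z$, on which $\pi$ is locally constant. It is the subsheaf of sections whose germ at each $z\in Z$ lies in $\tau_{\le\pi(z)}\bA_z$. Its stalks are $\tau_{\le\pi(z)}\bA_z$ on $Z$ and those of $\bA$ elsewhere.
\end{itemize}
In the last case we use functions $\pi_\lambda$ which are \emph{additive}: $\sum\pi_{\lambda_i}\le\pi_\lambda$ whenever $\sum\lambda_i\le\lambda$. The truncations are then stable because $\cE$ lies in degrees $\le0$.

A \emph{roof} from $\bA$ to $\bB$ is a diagram $\bA\xleftarrow{\sim}\bC\to\bB$ of sheaves of perverse algebras whose left arrow is a quasi-isomorphism.

\begin{proposition}\label{prop:roof}
Let $(\pi_\lambda)$ be an additive family of ladders with the same open sets. Let $\bA,\bB$ be sheaves of perverse algebras, with $\bA_\lambda$ below $\pi_\lambda$ and $\bB_\lambda$ above $\pi_\lambda$. Given a roof from $\bA$ to $\bB$ over $O_0$, the extensions of Proposition~\ref{prop:ext} are represented by a roof over $X$.
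\end{proposition}

\begin{proof}
Again suppose $s=1$. Write $Z=Z_1$, let $j$ be the inclusion of $O_0$, and let $\bC$ be the top of the given roof. Form the homotopy limit $\bC'$ of
$$\bA\longrightarrow j_*Gj^{-1}\bA\xleftarrow{\ \sim\ }j_*G\bC\longrightarrow j_*Gj^{-1}\bB\longleftarrow\bB.$$
The homotopy fiber of $\bC'\to\bA$ is that of $\bB\to Rj_*j^{-1}\bB$, namely $R\Gamma_Z\bB$. So $\bC'_\lambda\to\bA_\lambda$ is a quasi-isomorphism off $Z$, and an isomorphism on cohomology stalks in degrees $\le\pi_\lambda(z)$ at $z\in Z$. As $\bA_\lambda$ is below $\pi_\lambda$, the diagram
$$\bA\longleftarrow\tau^Z_{\le\pi}\bC'\longrightarrow\bB$$
is a roof. Over $O_0$, constant paths give a map from $\bC$ to $\bC'$ commuting with the maps to $\bA$ and $\bB$. So the new roof extends the given morphisms.
\end{proof}

\part{Naturality and invariance}

\section{Continuous maps. Theorem~\ref{thm:maps}.}

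\begin{definition}
Let $(X,\ov p)$ and $(Y,\ov q)$ be weakly conical spaces with perversities. A continuous map $f\colon X\to Y$ is \emph{$(\ov p,\ov q)$-placid} if, for all strata $S\subset X$ and $T\subset Y$ with $Z=S\cap f^{-1}T\ne\emptyset$,
\begin{enumerate}
\item[(P1)] $\ov q(T)\le\ov p(S)+\codim_SZ$ when $S$ is singular;
\item[(P2)] $\ov q(T)\le\codim_SZ-2$ when $S$ is regular and $T$ is singular.
\end{enumerate}
\end{definition}

The name is taken from \cite{GM3,Kiem}. Let $W_f$ be the preimage of the regular part of $Y$. If $T$ is regular, then $Z$ is open in $S$ and has codimension $0$. So (P1) gives $\ov p\ge0$ on $W_f$, and the unit defines a morphism
\begin{equation}\label{eq:unit}
(f^{-1}\bN_{\ov q})|_{W_f}\xleftarrow{\ \sim\ }R\longrightarrow\bN_{\ov p}|_{W_f}.
\end{equation}

\begin{theorem}\label{thm:maps}
Let $f\colon X\to Y$ be a $(\ov p,\ov q)$-placid continuous map between weakly conical spaces.
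\begin{enumerate}[\rm(1)]
\item There is a unique morphism $\theta_f\colon f^{-1}\bN_{\ov q}\to\bN_{\ov p}$ in $D^+(X)$ extending \eqref{eq:unit}. It induces $f^*\colon\IH^*_{\ov q}(Y)\to\IH^*_{\ov p}(X)$.
\item If $g$ is $(\ov q,\ov r)$-placid and $g\circ f$ is $(\ov p,\ov r)$-placid, then $\theta_{g\circ f}=\theta_f\circ f^{-1}\theta_g$. Hence $(g\circ f)^*=f^*\circ g^*$.
\item The maps $f^*$, for all the pairs for which $f$ is placid, come from one zigzag of morphisms of perverse algebras whose backward arrows are quasi-isomorphisms. In particular, they preserve cup products.
\item A stratified map with $\ov p\ge f^*\ov q$ is placid, and $f^*$ is then the homomorphism of \cite[Theorem A]{CST}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Pull back the standard ladder of $(Y,\ov q)$ by $f$. Its base is $W_f$, and $f^{-1}\bN_{\ov q}$ is below it by Proposition~\ref{prop:stalk}. Let $T$ be a singular stratum of $Y$. Near a point of $f^{-1}T$, the corresponding set $Z_k$ coincides with $f^{-1}T$. For an integer $j\le\ov q(T)+1$, conditions (P1) and (P2) give
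$$j<\ov p^+(S)+\codim_S(S\cap f^{-1}T)$$
for every stratum $S$ meeting $f^{-1}T$. By Proposition~\ref{prop:support}, $\bN_{\ov p}$ is above the ladder. Apply Proposition~\ref{prop:ext}.

(2) By uniqueness, it suffices to compare the two morphisms over $W_{g\circ f}=f^{-1}(W_g)$. Over $W_g$, the morphism $\theta_g$ is the unit $R\to\bN_{\ov q}$. So we must show that $\theta_f$ carries the unit to the unit over $W_{g\circ f}$. These two morphisms $R\to\bN_{\ov p}$ agree over $W_{g\circ f}\cap W_f$. Since $\ov q\ge0$ on $W_g$, the sheaf $R$ is below the restriction to $W_{g\circ f}$ of the ladder of (1). They are therefore equal, by Proposition~\ref{prop:ext}.

(3) The ladders of (1) form an additive family, and \eqref{eq:unit} is a roof. Proposition~\ref{prop:roof} gives a roof $f^{-1}\bN_{\ov q}\xleftarrow{\sim}\bC\to\bN_{\ov p}$ over $X$. With Proposition~\ref{prop:soft}, we obtain the zigzag
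$$\tN^*_{\ov q}(Y)\to\Gamma(X;Gf^{-1}\bN_{\ov q})\xleftarrow{\sim}\Gamma(X;G\bC)\to\Gamma(X;G\bN_{\ov p})\xleftarrow{\sim}\tN^*_{\ov p}(X).$$

(4) A stratified map sends each stratum $S$ into a stratum $S^f$ of no greater codimension. So (P2) is vacuous, and (P1) follows from $\ov q(S^f)\le\ov p(S)$. The cochain map of \cite{CST} commutes with restriction to open sets and preserves the unit. It thus defines a morphism of sheaves extending \eqref{eq:unit}, which must be $\theta_f$.
\end{proof}

\begin{corollary}\label{cor:GM}
Let $f\colon X\to Y$ be a continuous map between WC sets, such that $\dim f^{-1}T\le\dim X-\codim T$ for each singular stratum $T$ of $Y$. Suppose that no regular point of $X$ is sent to a stratum of codimension one. Then $f$ is $(\ov p,\ov p)$-placid for every GM-perversity $\ov p$.
\end{corollary}

\begin{proof}
Let $S$ and $T$ have codimensions $k$ and $l$. By Lemma~\ref{lem:dim}, we have $\codim_S(S\cap f^{-1}T)\ge\max(0,l-k)$. Condition (P1) follows from $\ov p(l)\le\ov p(k)+\max(0,l-k)$. Condition (P2) follows from $\ov p(l)\le l-2$ for $l\ge2$.
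\end{proof}

\begin{remark}\label{rem:hom}
A composite of placid maps need not be placid, hence the hypothesis in (2). If $H\colon X\times\R\to Y$, $H_0$ and $H_1$ are placid, then $H_0^*=H_1^*$. This follows from (2) and (4), since the two inclusions $X\to X\times\R$ induce the same map \cite[Theorem D]{CST}.
\end{remark}

\section{Topological invariance. Theorem~\ref{thm:inv}.}

\begin{theorem}\label{thm:inv}
Consider two weakly conical filtrations of a space $X$, with arbitrary perversities $\ov p$ and $\ov q$. Let $\bP$ and $\bQ$ be their blown-up sheaves. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For each $x\in X$, the graded $R$-modules $\cH^*(\bP)_x$ and $\cH^*(\bQ)_x$ are isomorphic.
\item There is an isomorphism $\bQ\to\bP$ in $D^+(X)$ which preserves the unit on the intersection of the regular parts.
\end{enumerate}
The isomorphism in {\rm(b)} is unique. For all the pairs $(\ov p,\ov q)$ satisfying {\rm(a)} at once, it is realized by a zigzag of quasi-isomorphisms of perverse algebras. The conditions hold whenever the identity of $X$ is placid in both directions.
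\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (a), and let $O$ and $O'$ be the two regular parts.

On $O'$, the cohomology stalks of $\bP$ are free of rank one, in degree $0$. Proposition~\ref{prop:stalk} then forces $\ov p\ge0$ on $O'$, so the unit $R\to\bP$ is defined there. For $x\in O'$, the module $\cH^0(\bP)_x$ consists of all the germs of $0$-cocycles, and is a unital $R$-algebra. The unit of an $R$-algebra which is free of rank one is a basis. Hence the unit $R\to\bP$ is a quasi-isomorphism over $O\cup O'$. By symmetry, the same holds for $\bQ$. Since $\bP$ vanishes outside the closure of $O$, and $\bQ$ outside that of $O'$, the set $O\cap O'$ is dense in $O\cup O'$.

By (a), each of $\bP,\bQ$ is below both standard ladders, and each is above its own. Proposition~\ref{prop:ext} gives $\psi\colon\bQ\to\bP$, preserving the unit over $O$, and $\varphi\colon\bP\to\bQ$, preserving the unit over $O'$. Over $O\cup O'$, any morphism between these complexes is multiplication by a locally constant function. By density, $\psi$ and $\varphi$ preserve the unit over all of $O\cup O'$. Thus $\psi\varphi$ is the identity over $O$, hence everywhere by Proposition~\ref{prop:ext}. Likewise $\varphi\psi$ is the identity. The same density argument proves uniqueness.

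Being isomorphic to $\bQ$, the complex $\bP$ is above the standard ladder of $\ov q$. Proposition~\ref{prop:roof}, applied to $\bQ\leftarrow R\to\bP$ over $O'$, represents $\psi$ by a roof. Both of its arrows are quasi-isomorphisms. Global sections give a zigzag of cochain algebras, as in Theorem~\ref{thm:maps}(3).

Finally, if the identity is placid in both directions, the two morphisms $\theta$ are mutually inverse by Theorem~\ref{thm:maps}(2).
\end{proof}

The next two statements follow from Lemma~\ref{lem:dim} and Corollary~\ref{cor:GM}.

\begin{corollary}\label{cor:num}
Consider two structures of WC set on an $n$-dimensional space, with perversities $\ov p$ and $\ov q$. For strata $S$ of the first and $T$ of the second which meet, put $d=\dim(S\cap T)$. Suppose that
\begin{itemize}
\item $\ov q(T)\le\ov p(S)+\dim S-d$ and $\ov p(S)\le\ov q(T)+\dim T-d$, if both are singular;
\item the perversity of the singular one lies between $0$ and $n-d-2$, if exactly one is singular.
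\end{itemize}
Then the conclusions of Theorem~\ref{thm:inv} hold.
\end{corollary}

For nested CS sets, these are the growth conditions used in \cite{Sa,Fr2}.

\begin{corollary}\label{cor:inv}
Let $h\colon X\to Y$ be a homeomorphism between WC sets. Suppose that neither $h$ nor $h^{-1}$ sends a regular point to a stratum of codimension one. Then $h$ induces canonical isomorphisms
$$h^*\colon\IH^*_{\ov p}(Y;R)\xrightarrow{\ \cong\ }\IH^*_{\ov p}(X;R)$$
for all GM-perversities $\ov p$. They are compatible with composition, and they come from a zigzag of quasi-isomorphisms of perverse algebras.
\end{corollary}

\section{Spaces without a filtration. Theorem~\ref{thm:intr}.}

Let $X$ be any metrizable space of finite dimension $n$, and let $\ov p$ be a GM-perversity. Let $\Phi$ be the set of sequences $F=(F_2\supset\dots\supset F_n)$ of closed subsets with $\dim F_k\le n-k$. No other condition is imposed. By the sum theorem, $\Phi$ is directed under termwise inclusion. Writing $j_k$ for the inclusion of $X\setminus F_k$, we define
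$$\bD_1=R,\qquad\bD_k=\tau_{\le\ov p(k)}\,j_{k*}j_k^{-1}G\bD_{k-1},\qquad\bD^F_{\ov p}=\bD_n.$$
If $F\subset F'$, restriction of sections gives a map $\bD^F_{\ov p}\to\bD^{F'}_{\ov p}$, and these maps compose strictly. Set
$$\bI_{\ov p}=\varinjlim_{F\in\Phi}\bD^F_{\ov p}.$$
As $\ov p$ varies, this is a sheaf of perverse algebras. It depends only on the topology of $X$, and homeomorphisms act on it strictly.

\begin{theorem}\label{thm:intr}
For every structure of WC set on $X$ without strata of codimension one, the sheaves of perverse algebras $\bN_{\ov\bullet}$ and $\bI_{\ov\bullet}$ are joined by a zigzag of quasi-isomorphisms. In particular, $\IH^*_{\ov p}(X)\cong\HH^*(X;\bI_{\ov p})$.
\end{theorem}

\begin{proof}
The sequence $F^0_k=X_{n-k}$ belongs to $\Phi$, and the sequences $F\supset F^0$ are cofinal. Such an $F$ defines a ladder with base $X\setminus F_2$ and with $\pi=\ov p(k)$ on $Z_k=F_k\setminus F_{k+1}$, where $F_{n+1}=\emptyset$.

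We claim that $\bN_{\ov p}$ is below and above this ladder. A stratum $S$ meeting $X\setminus F_{k+1}$ has codimension $l\le k$. As $\ov p(l)\le\ov p(k)$, the sheaf is below the ladder by Proposition~\ref{prop:stalk}. Lemma~\ref{lem:dim} gives $\codim_S(Z_k\cap S)\ge k-l$. Moreover,
$$\ov p^+(S)+k-l\ge\ov p(k)+2,$$
by the growth condition if $l\ge2$, and by $\ov p(k)\le k-2$ if $l=0$. So the sheaf is above the ladder by Proposition~\ref{prop:support}.

The complex $\bD^F_{\ov p}$ is also below and above this ladder. Indeed, $\ov p$ is non-decreasing, so $\bD_k\simeq\bD_{k-1}$ off $F_k$. Over $X\setminus F_{k+1}$ we therefore have
$$\bD^F_{\ov p}\simeq\tau_{\le\ov p(k)}Rj_{k*}j_k^{-1}\bD^F_{\ov p}.$$
Both complexes are quasi-isomorphic to $R$ on the base. By Proposition~\ref{prop:ext}, $\bD^F_{\ov p}\cong\bN_{\ov p}$.

Now let $F^0\subset F\subset F'$. The source and the target of $\bD^F_{\ov p}\to\bD^{F'}_{\ov p}$ are isomorphic to $\bN_{\ov p}$, so they are below and above the ladder of $F'$. This map is a quasi-isomorphism on the base $X\setminus F'_2$, hence everywhere by Proposition~\ref{prop:ext}. Filtered colimits being exact, $\bD^{F^0}_{\ov p}\to\bI_{\ov p}$ is a quasi-isomorphism. Finally, Proposition~\ref{prop:roof} joins $\bD^{F^0}_{\ov\bullet}$ to $\bN_{\ov\bullet}$ by quasi-isomorphisms of perverse algebras.
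\end{proof}

\section{Sharpness of the hypotheses.}\label{sec:ex}

We use the cone formula \cite[Theorem E]{CST}. For a compact $L$, the restriction from the open cone on $L$ to $L$ is an isomorphism on $\IH^j_{\ov p}$ for $j\le\ov p(\tv)$, and the cohomology of the cone vanishes above this degree.

\begin{example}[The inequalities]
Let $Y=\R^d$, with the origin $T$ as only singular stratum and $\ov q(T)=d-1$. The restriction $\IH^{d-1}_{\ov q}(Y)\to H^{d-1}(\R^d\setminus0)$ is an isomorphism. Let $f$ be the identity, and filter $X=\R^d$ in one of two ways.
\begin{itemize}
\item There is no singular stratum. Then (P2) fails by one.
\item The only singular stratum is $S=\R^c$, with $0\le c\le d-2$ and $\ov p(S)=d-c-2$. Then (P1) fails by one.
\end{itemize}
In both cases $\bN_{\ov p}\simeq R$, by Corollary~\ref{cor:num}. If $\theta_f$ existed, the above isomorphism would factor through $H^{d-1}(\R^d)$, which is impossible. So the bound is sharp for every codimension and every finite value $\ov p(S)\ge0$. The case $d=1$ shows that the condition on strata of codimension one in Corollary~\ref{cor:inv} is needed.
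\end{example}

\begin{example}[Condition (W1)]
Let $X$ be the open cone on the torus, and let $\ov t(k)=k-2$. With the apex as only singular stratum, $\IH^1_{\ov t}(X)=R^2$. Take instead as only singular stratum the line through the apex which is the cone on two points. The strata are manifolds and (W2) holds. The radial contraction factors the identity of $\Sing^FX$ through $\tv*\Sing^FX$, with $\ov t(\tv)=\ov t(2)=0$. So $\IH^1_{\ov t}(X)=0$, by Lemma~\ref{lem:cone}.
\end{example}

\begin{example}[Condition (W2)]
Let $R$ be a field and $X=\R^3$. Choose disjoint round circles $C_k$, missing the origin and converging to it. Put $X_0=\{0\}$ and $X_1=X_2=\{0\}\cup\bigcup_kC_k$. The strata are manifolds.

We check (W1). An inner horn $\Lambda\subset\Delta^d$ missing the origin lies in the CS set $X\setminus0$, and can be filled. No filtered edge joins the origin to a circle, so any other inner horn misses the circles. If it is not constant, write $\Delta^d=F*F'$, with $F$ sent to the origin and $F'$ regular. Let $t$ be the join coordinate, equal to $0$ on $F$. For $0<t<1$, the slice of $\Lambda$ is a fixed contractible subpolyhedron of $F\times F'$. Choose a retraction onto it, and use this retraction for $0<t\le1/2$. It extends, as a retraction, over $t\ge1/2$, because $\Lambda\cap\{t\ge1/2\}$ is a polyhedron which deforms onto $F'$. Composing with the horn, and sending $F$ to the origin, gives a filler.

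By Corollary~\ref{cor:inv}, $\IH^2_{\ov0}(X\setminus0)=R$. A generator $u$ restricts, on the regular part, to the winding number around the origin. By Proposition~\ref{prop:dec} and Lemma~\ref{lem:local}, $u$ extends to $X$ if it vanishes on the $2$-cycles of the link $L_0$. The image of such a cycle bounds a cone missing the circles. Its winding number is thus zero around the points of every $C_k$, hence around their limit $0$. Therefore $\IH^2_{\ov0}(X)\ne0$, whereas the trivial filtration gives $H^2(\R^3)=0$.
\end{example}

\end{document}
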